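\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{conethm}{Theorem \ref{cone:thm}}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\cl}{C^{\ell^1}}
\newcommand{\lf}{\mathrm{lf}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\id}{Id}

\title[A short proof of Gromov's Mapping and Vanishing Theorems]
{A short proof of Gromov's Mapping, Vanishing\\ and Finiteness Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
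Gromov's Mapping Theorem and Vanishing Theorem are the basic tools in the study
of simplicial volume. Frigerio and Moraschini proved them, together with the
Vanishing and Finiteness Theorems for locally finite homology, by developing the
theory of multicomplexes.

We give short proofs of all four theorems, for arbitrary topological spaces. The
main observation is that a singular $(k+1)$-simplex is the same thing as a
singular $k$-simplex in a space of paths. By induction on the degree, this yields
a norm one contraction of the bounded cochain complex of every path connected
space with amenable fundamental group. We use no multicomplexes, Postnikov towers,
spectral sequences or diffusion of chains.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Simplicial volume and bounded cohomology}
The $\ell^1$-norm of a real singular chain is the sum of the absolute values of
its coefficients, and the seminorm $\|\alpha\|_1$ of a homology class is the
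infimum of the norms of its representatives. For the fundamental class of a closed
oriented manifold this is the \emph{simplicial volume} of Gromov~\cite{Gro82}.
Dually, the bounded singular cochains on a space $X$ form a complex $C_b^*(X)$.
Its cohomology $H_b^*(X)$ inherits a seminorm from the supremum norm, and comes
with a \emph{comparison map} to $H^*(X)$.

Much of the theory rests on four theorems stated in~\cite{Gro82}. Their proofs are
the main goal of the memoir by Frigerio and Moraschini, where they appear
as~\cite[Theorems 5, 6, 9 and 10]{FM23}. The aim of this paper is to give simpler
proofs of all four. The results of~\cite{FM23} about multicomplexes themselves are
neither used nor reproved.

\subsection*{The Mapping Theorem}
The first theorem implies that bounded cohomology is determined by the fundamental
group.

\begin{thmintro}[Mapping Theorem]\label{mapping:thm}
If a continuous map $f\colon X\to Y$ of path connected spaces induces an
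epimorphism of fundamental groups with amenable kernel, then
$H^n_b(f)\colon H^n_b(Y)\to H^n_b(X)$ is an isometric isomorphism for all
$n\geq 0$.
\end{thmintro}

The difficulty lies in showing that higher homotopy groups do not matter. The
approach of~\cite{Gro82,FM23} goes through the homotopy theory of complete and
minimal multicomplexes and the study of their automorphism groups. Ivanov kills
the homotopy groups one at a time by a tower of bundles with abelian structure
groups~\cite{Iva87,Iva17}. In a later proof he combines Postnikov systems of
minimal Kan complexes with an unraveling of simplicial sets~\cite{Iva20a}. Li,
Moraschini and Raptis deduce the isomorphism, but not the isometry, from a Serre
spectral sequence for bounded cohomology~\cite{LMR25}.

\subsection*{Amenable covers and the Vanishing Theorem}
A subset $U\subseteq W$ is \emph{amenable in $W$} if $\pi_1(U,x)$ has amenable
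image in $\pi_1(W,x)$ for all $x\in U$. A cover of $X$ is \emph{amenable} if its
members are amenable in $X$. The \emph{multiplicity} $\mult(\calU)$ of a family
$\calU=\{U_j\}$ is the supremum over all points $x$ of the number of indices $j$
with $x\in U_j$.

\begin{thmintro}[Vanishing Theorem]\label{vanishing:thm}
If $\calU$ is an amenable open cover of a topological space $X$, then the
comparison map $H^n_b(X)\to H^n(X)$ is zero for all $n\geq\mult(\calU)$.
\end{thmintro}

Besides the proof in~\cite{FM23}, there are approaches through double
complexes~\cite{Iva87,Iva17}, classifying spaces of families of
subgroups~\cite{LS20} and homotopy colimits~\cite{Rap21}. See~\cite{CCM26} for a
recent extension of the method of multicomplexes beyond amenable covers.

\subsection*{Finiteness and Vanishing Theorems for non-compact spaces}
We call a family of subsets of $X$ \emph{locally finite} if every compact set
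meets only finitely many of its members. (Local finiteness in the sense of
neighbourhoods implies this.) A possibly infinite chain is locally finite if the
images of its simplices form such a family. These chains define the homology
$H^\lf_*(X)$, on which $\|\cdot\|_1$ takes values in $[0,+\infty]$.

A subset of $X$ is \emph{large} if it has relatively compact complement. A
sequence $\{U_j\}_{j\in\N}$ is \emph{amenable at infinity} if there is a locally
finite sequence of large open sets $W_j\supseteq U_j$ such that $U_j$ is amenable
in $W_j$ for all but finitely many $j$. In the next two statements $X$ is any
topological space, and $\calU=\{U_j\}_{j\in\N}$ is a sequence of relatively
compact open subsets of $X$ which is amenable at infinity.

\begin{thmintro}[Vanishing Theorem for locally finite homology]\label{lfvan:thm}
If $\calU$ is an amenable cover of $X$, then $\|\alpha\|_1=0$ for all
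$\alpha\in H_k^\lf(X)$ with $k\geq\mult(\calU)$.
\end{thmintro}

\begin{thmintro}[Finiteness Theorem]\label{fin:thm}
If $\calU$ covers a large subset of $X$, then $\|\alpha\|_1<+\infty$ for all
$\alpha\in H_k^\lf(X)$ with $k\geq\mult(\calU)$.
\end{thmintro}

Applied to the fundamental class, these are Gromov's criteria for the simplicial
volume of an open manifold to be zero or finite. In~\cite{FM23} they are proved
for connected non-compact triangulable spaces, by diffusion of chains.
Ivanov~\cite{Iva20b} removed the triangulability assumption and obtained more
general statements by means of double complexes. He takes as an input the fact
that $\ell^1$-homology depends only on the fundamental group.

\subsection*{Cones}
In a contractible space one can cone off all singular simplices, compatibly with
their faces. We ask for less: the cone over a $k$-simplex is allowed to be a
\emph{mean} on the set of $(k+1)$-simplices (Definition~\ref{cone:def}).
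Everything will follow from the next statement.

\begin{thmintro}\label{cone:thm}
Every path connected space with amenable fundamental group admits a cone.
\end{thmintro}

The proof is an induction on the degree, for all spaces at once. Amenability
reduces the problem to a simply connected space. The spaces of paths between two
of its points are path connected and have abelian fundamental group, so the
inductive hypothesis applies to them. An explicit formula turns their cones up to
degree $n-1$ into a cone up to degree $n$. This formula replaces both the
multicomplexes and the towers of the earlier proofs. Since means have norm one, it
also gives the isometry in Theorem~\ref{mapping:thm} without any estimate.

Theorems~\ref{vanishing:thm}, \ref{lfvan:thm} and~\ref{fin:thm} then follow from a
single chain homotopy, defined by a one-line recursion
(Proposition~\ref{homotopy:prop}). It requires no triangulation, nerve or double
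complex.

The device of alternating universal coverings and loop spaces is due to
Serre~\cite{Ser51}, and simplices are viewed as families of paths, in a different
way, in Adams' cobar construction~\cite{Ada56}. We are not aware of an earlier
proof of the Mapping Theorem along these lines. Deducing that theorem from a
norm one contraction is Ivanov's strategy~\cite{Iva87}. Further debts are recorded
in Remarks~\ref{mapping:rem} and~\ref{vanishing:rem}.

\section{Cones on topological spaces}

In this section we prove Theorem~\ref{cone:thm}, after listing the classical facts
on which the paper relies.

\subsection{Basic definitions}
Coefficients are always real. Let $e_0,\dots,e_k$ be the vertices of $\Delta^k$,
let $S_k(X)$ be the set of singular $k$-simplices of $X$, and let $d_i\sigma$ be
the face of $\sigma$ opposite to $e_i$. We set $S_{-1}(X)=\{\varnothing\}$, and
$d_0\sigma=\varnothing$ for $\sigma\in S_0(X)$. The Banach spaces
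$$
\cl_k(X)=\ell^1(S_k(X))\, ,\qquad C^k_b(X)=\ell^\infty(S_k(X))\, ,\qquad k\geq -1\, ,
$$
form the \emph{augmented} complex of $\ell^1$-chains and its dual. Degree $-1$ is
omitted when (co)homology groups are formed. A chain is \emph{supported in} a set
if the images of all its simplices lie in that set.

Besides covering space theory and elementary functional analysis, we use the
following facts.

\begin{enumerate}
\item[(A)] An amenable group acting by continuous affine maps on a non-empty
compact convex subset of a Hausdorff locally convex space has a fixed
point~\cite{Day61}. Abelian groups are amenable, and so are subgroups and
quotients of amenable groups~\cite{Pat88}.

\item[(B)] The geometric realization $\widehat X$ of the singular simplicial set
of $X$ is a CW complex, functorial in $X$. The natural map
$r\colon\widehat X\to X$ induces bijections on $\pi_0$ and on
$\pi_1$~\cite[Theorem 4]{Mil57}. Sending a simplex to its characteristic map
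defines natural maps $\iota\colon S_k(X)\to S_k(\widehat X)$, which commute with
faces and satisfy $r\circ\iota(\sigma)=\sigma$.

\item[(C)] Given a family $\calU$ of open sets, call a singular simplex
\emph{small} if its image lies in a member of $\calU$, and a chain small if all
its simplices are. On the finite singular chains of $\bigcup\calU$ there are a
chain map $\rho$ and an operator $D$ with $\id-\rho=\partial D+D\partial$, such
that $\rho\sigma$ is small and both $\rho\sigma$ and $D\sigma$ are supported in
the image of $\sigma$~\cite[proof of Proposition 2.21]{Hat02}.

\item[(D)] A bounded operator between Banach spaces has closed range if its
adjoint does~\cite[Theorem 4.14]{Rud91}.
\end{enumerate}

A \emph{mean} on a set $T$ is a positive linear functional $\mu$ on
$\ell^\infty(T)$ with $\mu(1)=1$. Means form a weak$^*$ compact convex set
$\calM(T)$, and we identify each point of $T$ with the evaluation at that point. A
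map $g\colon T\to T'$ induces a continuous affine map $\calM(T)\to\calM(T')$,
again denoted by $g$. If $\mu(1_E)=1$ we say that $\mu$ is \emph{concentrated} on
$E$. In that case $\mu(\varphi)$ depends only on $\varphi|_E$, and we also regard
$\mu$ as a mean on $E$. Note that $g\mu$ is a point $t'$ if and only if $\mu$ is
concentrated on $g^{-1}(t')$.

For $\mu\in\calM(T)$ and any map $\nu\colon T\to\calM(T')$, we write
$\int\nu(t)\,d\mu(t)$ for the mean $\varphi\mapsto\mu(t\mapsto\nu(t)(\varphi))$.
The following identities hold by definition, whenever they make sense:
\begin{equation}\label{rules:eq}
\int t\,d\mu(t)=\mu\, ,\qquad
g\int\nu\,d\mu=\int g\nu\,d\mu\, ,\qquad
\int(\nu\circ g)\,d\mu=\int\nu\,d(g\mu)\, .
\end{equation}

\begin{defn}\label{cone:def}
Let $-1\leq n\leq\infty$. An \emph{$n$-cone} on $X$ assigns to every
$\sigma\in S_k(X)$, $-1\leq k\leq n$, a mean $c(\sigma)\in\calM(S_{k+1}(X))$, in
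such a way that
\begin{equation}\label{cone:eq}
d_0c(\sigma)=\sigma\, ,\qquad d_{i+1}c(\sigma)=c(d_i\sigma)\quad (0\leq i\leq k)\, .
\end{equation}
A \emph{cone} is an $\infty$-cone.
\end{defn}

\begin{lemma}\label{invariant:lem}
Let an amenable group $\G$ act on $X$ by homeomorphisms. If $X$ admits an
$n$-cone, then it admits one which is fixed by the action
$(g\cdot c)(\sigma)=g\,c(g^{-1}\sigma)$.
\end{lemma}
\begin{proof}
The equations~\eqref{cone:eq} define a closed convex subset of a product of
compact convex sets, and the action is continuous and affine. Apply (A).
\end{proof}

\subsection{Simplices as families of paths}
Fix $a\in X$. For $b\in X$, let $P_b$ be the space of paths $[-1,1]\to X$ from $a$
to $b$, with the compact-open topology.

For $k\geq0$, the simplex $\Delta^{k+1}$ is the suspension, with poles $e_0$ and
$e_1$, of the $k$-simplex spanned by $(e_0+e_1)/2,e_2,\dots,e_{k+1}$. Explicitly,
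put $t^\pm=\max\{\pm t,0\}$ and define $q\colon\Delta^k\times[-1,1]\to\Delta^{k+1}$
in barycentric coordinates by
$$
q(y,t)=(1-|t|)\left(\tfrac{y_0}{2},\tfrac{y_0}{2},y_1,\dots,y_k\right)+t^-e_0+t^+e_1\, .
$$
If $x=q(y,t)$, then $t=x_1-x_0$, and for $|t|<1$ one can solve uniquely for $y$.
Thus $q$ collapses the two ends of the cylinder to $e_0$ and $e_1$, and maps the
rest bijectively onto $\Delta^{k+1}\setminus\{e_0,e_1\}$. By compactness it is a
quotient map. Hence every $\omega\in S_k(P_b)$ defines a simplex
$\Sigma\omega\in S_{k+1}(X)$ with first vertex $a$, by
$$
(\Sigma\omega)(q(y,t))=\omega(y)(t)\, .
$$

Now let $\tau,\sigma\in S_k(X)$ satisfy $\tau(e_0)=a$, $\sigma(e_0)=b$ and
$d_0\tau=d_0\sigma$. For each point $u$ of the common face, we can go straight
from $a$ to $u$ in $\tau$, and then straight from $u$ to $b$ in $\sigma$. This
defines $\tau\vee\sigma\in S_{k-1}(P_b)$:
$$
(\tau\vee\sigma)(u)(t)=
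\begin{cases}
\tau\big(|t|,(1-|t|)u\big) & \text{if } t\leq 0\, ,\\
\sigma\big(|t|,(1-|t|)u\big) & \text{if } t\geq 0\, .
\end{cases}
$$
For $k=0$ we set $\tau\vee\sigma=\varnothing$. Putting $y_i=0$, respectively
$u_{i-1}=0$, in these formulas gives
\begin{equation}\label{faces:eq}
d_{i+1}\Sigma\omega=\Sigma d_i\omega\, ,\qquad
d_{i-1}(\tau\vee\sigma)=d_i\tau\vee d_i\sigma\qquad (1\leq i\leq k)\, .
\end{equation}
Moreover, $q((0,u),t)$ equals $(|t|,0,(1-|t|)u)$ for $t\leq0$ and
$(0,|t|,(1-|t|)u)$ for $t\geq0$. Therefore
\begin{equation}\label{first:eq}
d_0\omega=\tau\vee\sigma\quad\Longrightarrow\quad
d_0\Sigma\omega=\sigma\ \text{ and }\ d_1\Sigma\omega=\tau\, .
\end{equation}
This also holds for $k=0$, when $\Sigma\omega$ is just a path from $a$ to $b$.

\begin{lemma}\label{paths:lem}
Let $0\leq n<\infty$. If $P_b$ admits an $(n-1)$-cone $c_b$ for every $b\in X$,
then $X$ admits an $n$-cone.
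\end{lemma}
\begin{proof}
For $\sigma\in S_k(X)$, let $E(\sigma)$ be the set of $(k+1)$-simplices with first
vertex $a$ and opposite face $\sigma$. We construct $c(\sigma)$, concentrated on
$E(\sigma)$, by induction on $k$. Set $c(\varnothing)=a$. For $0\leq k\leq n$, put
$b=\sigma(e_0)$ and $\mu=c(d_0\sigma)$, and define
\begin{equation}\label{main:eq}
c(\sigma)=\int_{E(d_0\sigma)}\Sigma\,c_b(\tau\vee\sigma)\,d\mu(\tau)\, .
\end{equation}

The mean $c_b(\tau\vee\sigma)$ is concentrated on the simplices $\omega$ with
$d_0\omega=\tau\vee\sigma$. By~\eqref{first:eq}, the integrand is concentrated on
$E(\sigma)$ and its image under $d_1$ is $\tau$. So $c(\sigma)$ is concentrated on
$E(\sigma)$, and by~\eqref{rules:eq}
$$
d_0c(\sigma)=\sigma\, ,\qquad d_1c(\sigma)=\int\tau\,d\mu(\tau)=c(d_0\sigma)\, .
$$

Let now $1\leq i\leq k$. By~\eqref{faces:eq} and the cone identities for $c_b$,
$$
d_{i+1}\Sigma\,c_b(\tau\vee\sigma)=\Sigma\,c_b\big(d_{i-1}(\tau\vee\sigma)\big)
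=\Sigma\,c_b(d_i\tau\vee d_i\sigma)\, .
$$
By induction, $d_i\mu=c(d_{i-1}d_0\sigma)=c(d_0d_i\sigma)$. Since the first vertex
of $d_i\sigma$ is still $b$, we conclude from~\eqref{rules:eq} that
\[
d_{i+1}c(\sigma)=\int_{E(d_0d_i\sigma)}\Sigma\,c_b(\tau'\vee d_i\sigma)\,d(d_i\mu)(\tau')
=c(d_i\sigma)\, .\qedhere
\]
\end{proof}

\subsection{Existence of cones}
We can now prove the result announced in the introduction.

\begin{conethm}
Every path connected space with amenable fundamental group admits a cone.
\end{conethm}
\begin{proof}
We show by induction on $n<\infty$ that every such space $X$ admits an $n$-cone.
For $n=-1$, take $c(\varnothing)$ to be any point.

Let $n\geq0$, and let $p\colon Z\to\widehat X$ be the universal covering. The
space of paths between two given points of $Z$ is homotopy equivalent to the loop
space of $Z$. It is therefore path connected, and its fundamental group $\pi_2(Z)$
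is abelian. By induction it admits an $(n-1)$-cone. By Lemmas~\ref{paths:lem}
and~\ref{invariant:lem}, $Z$ admits an $n$-cone $c$ which is invariant under the
amenable deck group $\pi_1(X)$. For a simplex $\sigma$ of $X$, let
$\widetilde\sigma$ be a lift of $\iota(\sigma)$ to $Z$. The mean
$(r\circ p)\,c(\widetilde\sigma)$ does not depend on the lift, so these means form
an $n$-cone on $X$. This completes the induction.

In the compact space $\prod_{k\geq-1}\prod_{\sigma\in S_k(X)}\calM(S_{k+1}(X))$,
the families satisfying~\eqref{cone:eq} for $k\leq n$ thus form a non-empty closed
set. These sets decrease with $n$, and any point of their intersection is a cone.
\end{proof}

A cone $c$ on $X$ defines operators $K\colon C_b^{k+1}(X)\to C_b^k(X)$, $k\geq-1$,
by $(K\varphi)(\sigma)=c(\sigma)(\varphi)$. We set $K=0$ on $C_b^{-1}(X)$. Taking
the alternating sum of the identities~\eqref{cone:eq}, we get
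\begin{equation}\label{contraction:eq}
K\delta+\delta K=\id\, ,\qquad \|K\|\leq1\, .
\end{equation}
We call any operator of degree $-1$ satisfying~\eqref{contraction:eq} a
\emph{contraction}. A well-known duality argument (see~\cite{MM85}) now gives the
following.

\begin{cor}\label{exact:cor}
If $X$ is path connected and $\pi_1(X)$ is amenable, then the augmented complex
$\cl_*(X)$ is exact.
\end{cor}
\begin{proof}
The dual complex is exact by~\eqref{contraction:eq}. So $\delta$ has closed range
in every degree, and by (D) so does $\partial$. A bounded functional vanishing on
boundaries is a cocycle, hence a coboundary, hence it vanishes on cycles. By the
Hahn--Banach Theorem, every cycle is a boundary.
\end{proof}

\section{The Mapping Theorem}

We first compute the bounded cohomology of a CW complex from an action of its
fundamental group with amenable stabilizers. We then apply this to the set of
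homotopy classes of paths in $Y$.

\subsection{Actions with amenable stabilizers}
Let $X$ be a connected CW complex with universal covering $\widetilde X$ and deck
group $\G$, so that $C_b^*(X)=C_b^*(\widetilde X)^\G$ isometrically. Let $T$ be a
$\G$-set. We regard the elements of $T^{k+1}$ as $k$-simplices, whose faces are
obtained by omitting an entry, and we denote by $B^k(T)=\ell^\infty(T^{k+1})$,
$k\geq-1$, the resulting cochain complex.

\begin{lemma}\label{unique:lem}
Let $C^*$ be one of the augmented complexes $C_b^*(\widetilde X)$, $B^*(T)$.
Suppose that to each simplex $\sigma\neq\varnothing$ there is associated a
contraction $K_\sigma$ of $C^*$, with $K_{g\sigma}=gK_\sigma g^{-1}$ for
$g\in\G$. Let $\Phi\colon C^*\to C^*$ be an equivariant chain map which is bounded
in each degree and is the identity in degree $-1$. Then $\Phi$ induces the
identity on the cohomology of $(C^{*\geq0})^\G$.
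\end{lemma}
\begin{proof}
Starting from $h^0=0$, define bounded equivariant operators
$h^k\colon C^k\to C^{k-1}$ and $R^k\colon C^k\to C^k$, $k\geq0$, by
$$
R^k=\id-\Phi-\delta h^k\, ,\qquad
(h^{k+1}\varphi)(\sigma)=(R^kK_\sigma\varphi)(\sigma)\, .
$$
We have $R^0\delta=0$ because $\Phi=\id$ in degree $-1$. If $R^k\delta=0$, then
$R^kK_\sigma\delta=R^k(\id-\delta K_\sigma)=R^k$, so $h^{k+1}\delta=R^k$. This in
turn gives $R^{k+1}\delta=\delta(\id-\Phi-R^k)=\delta\delta h^k=0$. By induction,
$\id-\Phi=\delta h^k+h^{k+1}\delta$ for all $k\geq0$.
\end{proof}

An equivariant map of sets $\kappa\colon\widetilde X\to T$ induces an equivariant,
norm non-increasing chain map
$$
\kappa^*\colon B^*(T)\to C_b^*(\widetilde X)\, ,\qquad
(\kappa^*\varphi)(\sigma)=\varphi\big(\kappa(\sigma(e_0)),\dots,\kappa(\sigma(e_k))\big)\, .
$$

\begin{prop}\label{stabilizers:prop}
If all point stabilizers of $T$ are amenable, then $\kappa^*$ induces an isometric
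isomorphism $H^n(B^*(T)^\G)\to H_b^n(X)$ for all $n\geq0$.
\end{prop}
\begin{proof}
Pick a point in each orbit of $T$. By Theorem~\ref{cone:thm} and
Lemma~\ref{invariant:lem}, its stabilizer fixes a cone on $\widetilde X$.
Translating these cones, we obtain contractions $K_t$ of $C_b^*(\widetilde X)$,
$t\in T$, with $K_{gt}=gK_tg^{-1}$. Define
$\theta\colon C_b^*(\widetilde X)\to B^*(T)$ to be the identity in degree $-1$,
and for $k\geq 0$ set
$$
(\theta\varphi)(t_0,\dots,t_k)=K_{t_k}\cdots K_{t_0}\varphi\ \in\ C_b^{-1}(\widetilde X)=\R\, .
$$
The map $\theta$ is equivariant and norm non-increasing. It is a chain map, since
repeated use of $K_t\delta=\id-\delta K_t$ gives, on $C_b^{k-1}(\widetilde X)$,
$$
K_{t_k}\cdots K_{t_0}\delta=\sum_{i=0}^k(-1)^iK_{t_k}\cdots K_{t_{i+1}}K_{t_{i-1}}\cdots K_{t_0}\, .
$$

Lemma~\ref{unique:lem} applies to $\kappa^*\theta$, with
$K_\sigma=K_{\kappa(\sigma(e_0))}$. It also applies to $\theta\kappa^*$, if we
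associate to $(t_0,\dots,t_k)$ the contraction of $B^*(T)$ which inserts $t_0$ as
the first variable. So $\kappa^*$ and $\theta$ induce mutually inverse maps on the
cohomology of the invariants. Neither increases the seminorm, hence both preserve
it.
\end{proof}

\begin{rem}\label{mapping:rem}
Once the contractions are available, this is the usual comparison of resolutions
of Ivanov~\cite{Iva87}, in the form allowing amenable actions due to Burger and
Monod~\cite{BM02}. We have written it out to keep the proof self-contained.
\end{rem}

\subsection{Proof of the Mapping Theorem}
Fix $x_0\in X$ and set $\Lambda=\pi_1(Y,f(x_0))$. Let $T$ be the \emph{set} of
homotopy classes, relative to the endpoints, of paths in $Y$ starting at $f(x_0)$.
The group $\Lambda$ acts freely on $T$, and two classes lie in the same orbit
exactly when they have the same endpoint. Given $\sigma\in S_k(Y)$, choose
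$t_0\in T$ ending at $\sigma(e_0)$, and let $t_i$ be $t_0$ followed by
$\sigma|_{[e_0,e_i]}$. The formula $(v\varphi)(\sigma)=\varphi(t_0,\dots,t_k)$
defines a map
$$
v\colon B^*(T)^\Lambda\to C_b^*(Y)
$$
which does not depend on the choice of $t_0$. It is a chain map because $\Delta^k$
is simply connected.

We claim that $H_b^n(f)\circ H^n(v)$ is an isometric isomorphism whenever $f$
satisfies the hypothesis of Theorem~\ref{mapping:thm}. The theorem follows by
applying the claim both to $f$ and to the identity of $Y$.

Suppose first that $X$ is a CW complex. View $\widetilde X$ as the set of classes
of paths starting at $x_0$, and put $\kappa([\gamma])=[f\circ\gamma]$. The group
$\G=\pi_1(X,x_0)$ acts on $T$ through $f_*$, and $\kappa$ is equivariant. Every
stabilizer equals the amenable group $\ker f_*$. Since $f_*$ is onto,
$B^*(T)^\G=B^*(T)^\Lambda$, and on this complex $\kappa^*=f^*v$. So the claim is
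Proposition~\ref{stabilizers:prop}.

In general, the case just treated applies to $f\circ r\colon\widehat X\to Y$. Thus
$H_b^n(r)\circ H_b^n(f)\circ H^n(v)$ is an isometric isomorphism, and in
particular $H_b^n(r)$ is onto. The chain maps $r^*$ and $\iota^*$ are norm
non-increasing and $\iota^*r^*=\id$, so $H_b^n(r)$ is also injective and
isometric. This proves the claim. \qed

\section{The Vanishing Theorem}

In this section we show that, in high degree, the inclusion of small chains into
$\ell^1$-chains is null-homotopic. We keep track of supports, so that the same
statement will serve for locally finite chains.

\subsection{A homotopy for small simplices}\label{small:sec}
Let $\calU=\{U_j\}$ be a family of open subsets of $X$, and suppose that each
$U_j$ is amenable in a set $W_j$ with $U_j\subseteq W_j\subseteq X$. For a small
simplex $\sigma$ of dimension at least $0$, let $J_\sigma$ be the non-empty set of
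indices $j$ such that $U_j$ contains the image of $\sigma$. Let $A_\sigma$ be the
path component of $\bigcap_{j\in J_\sigma}U_j$ containing this image. If $\tau$ is
a face of $\sigma$, then
\begin{equation}\label{monotone:eq}
J_\tau\supseteq J_\sigma\, ,\qquad A_\tau\subseteq A_\sigma\, ,\qquad\text{and}\quad
A_\tau=A_\sigma\ \text{ if }\ J_\tau=J_\sigma\, .
\end{equation}
For $A\subseteq X$, let $W_A$ be the union of the sets $W_j$ with
$U_j\cap A\neq\emptyset$.

\begin{prop}\label{homotopy:prop}
There is a linear map $h$ of degree $1$, from finite small chains to $\cl_*(X)$,
such that $h(\sigma)$ is supported in $W_{A_\sigma}$ for every small simplex
$\sigma$, and
$$
\sigma=\partial h(\sigma)+h(\partial\sigma)\qquad\text{whenever }\dim\sigma\geq\mult(\calU)\, .
$$
\end{prop}
\begin{proof}
Let $A$ be one of the sets $A_\sigma$. Let $Y_A$ be the connected covering of a
component of $\widehat{W_A}$ associated to the image of $\pi_1(\widehat A)$. The
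inclusion $\widehat A\to\widehat{W_A}$ lifts to a map
$\lambda_A\colon\widehat A\to Y_A$ which is onto on fundamental groups. Since
$A\subseteq U_j\subseteq W_j\subseteq W_A$ for some $j$, the group $\pi_1(Y_A)$ is
a quotient of a subgroup of an amenable group. By Corollary~\ref{exact:cor}, the
augmented complex $F_A=\cl_*(Y_A)$ is exact. It therefore admits a linear, not
necessarily bounded, operator $L_A$ of degree $1$ with
$$
\partial L_A+L_A\partial=\id\, ,\qquad L_A^2=0\, .
$$
Indeed, choose a linear complement to the cycles in each degree. Let $L_A$ vanish
on these complements, and send each cycle to its unique primitive in the
complement one degree higher.

If $A\subseteq B$ are two such sets, then $W_A\subseteq W_B$. By the lifting
criterion there is a unique map $Y_A\to Y_B$ which covers this inclusion and
carries $\lambda_A$ to $\lambda_B|_{\widehat A}$. By uniqueness, these maps are
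compatible with composition, and are the identity when $A=B$. We use them, without
further notation, to push elements of $F_A$ into $F_B$.

Write $\bar\sigma=\lambda_{A_\sigma}\circ\iota(\sigma)$ and
$L_\sigma=L_{A_\sigma}$. Starting from $\eta(\varnothing)=0$ and
$\psi(\varnothing)=\varnothing$, define elements of $F_{A_\sigma}$ by
$$
\eta(\sigma)=L_\sigma\big(\bar\sigma-\eta(\partial\sigma)\big)\, ,\qquad
\psi(\sigma)=\bar\sigma-\partial\eta(\sigma)-\eta(\partial\sigma)\, .
$$
Here $\eta(\partial\sigma)$ stands for $\sum_i(-1)^i\eta(d_i\sigma)$, computed in
$F_{A_\sigma}$, and similarly for $\psi(\partial\sigma)$. Since
$\partial\partial\sigma=0$, we have
$\psi(\partial\sigma)=\partial(\bar\sigma-\eta(\partial\sigma))$. Hence
$$
\psi(\sigma)=(\id-\partial L_\sigma)\big(\bar\sigma-\eta(\partial\sigma)\big)
=L_\sigma\psi(\partial\sigma)\, .
$$
By iteration, if $\dim\sigma=k$, then $\psi(\sigma)$ is a signed sum of terms
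$$
L_{\sigma_k}L_{\sigma_{k-1}}\cdots L_{\sigma_0}\varnothing\, ,
$$
where $\sigma_k=\sigma$ and each $\sigma_{i-1}$ is a facet of $\sigma_i$. The
$k+1$ sets $J_{\sigma_0}\supseteq\dots\supseteq J_{\sigma_k}$ are non-empty and
have at most $\mult(\calU)$ elements. If $k\geq\mult(\calU)$, two consecutive ones
coincide. By~\eqref{monotone:eq} the term then contains a factor $L_A^2=0$, and so
$\psi(\sigma)=0$.

The maps $Y_A\to\widehat{W_A}\to W_A\subseteq X$ are compatible with the maps
$Y_A\to Y_B$, and they send $\bar\sigma$ to $\sigma$. We conclude by letting
$h(\sigma)$ be the image of $\eta(\sigma)$ in $\cl_*(X)$.
\end{proof}

\subsection{Proof of the Vanishing Theorem}
Apply Proposition~\ref{homotopy:prop} with $W_j=X$ for all $j$, and let
$n\geq\mult(\calU)$. By (C), every class in $H_n(X)$ is represented by a small
cycle $z$, and $z=\partial h(z)$. A bounded cocycle $\varphi$ is a continuous
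functional on $\cl_n(X)$, so $\varphi(z)=(\delta\varphi)(h(z))=0$. Thus $\varphi$
represents zero in $H^n(X)=\operatorname{Hom}(H_n(X),\R)$. \qed

\begin{rem}\label{vanishing:rem}
The equality $z=\partial h(z)$ says that $H_n(X)$ maps to zero in
$\ell^1$-homology. This recovers the $\ell^1$-invisibility
criterion~\cite[Theorem 13]{FM23} and its generalization by Frigerio~\cite{Fri19}.

The proof of Proposition~\ref{homotopy:prop} is a variant of the classical method
of acyclic carriers. Replacing the members of a cover by auxiliary acyclic spaces
has precedents in~\cite{Iva20b,Rap21}. The idea of reaching
Theorems~\ref{lfvan:thm} and~\ref{fin:thm} through $\ell^1$-chains, which we follow
in the next section, is due to Ivanov~\cite{Iva20b}.
\end{rem}

\section{Finiteness and Vanishing Theorems for locally finite homology}

An $\ell^1$-chain need not be locally finite. To finish, we truncate the chains
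$h(\sigma)$, at an arbitrarily small total cost in norm.

\subsection{Truncating the homotopy}
We keep the setting of Section~\ref{small:sec}, and we assume in addition that
$\calU$ is countable, that each $U_j$ is relatively compact, and that $\{W_j\}$ is
locally finite. We fix $k\geq\mult(\calU)$. We may suppose $k\geq1$, since
Theorems~\ref{lfvan:thm} and~\ref{fin:thm} are trivial when all the $U_j$ are
empty.

\begin{lemma}\label{truncation:lem}
Let $z$ be a small locally finite $k$-chain such that $\partial z$ is finite. For
every $\varepsilon>0$ there is a locally finite chain $b$ with
$$
\|z-\partial b\|_1\leq\|h(\partial z)\|_1+\varepsilon<+\infty\, .
$$
\end{lemma}
\begin{proof}
Write $z=\sum_{\sigma\in\Omega}a_\sigma\sigma$ with all $a_\sigma\neq0$. Being
relatively compact, each $U_j$ contains only finitely many simplices of $\Omega$.
In particular, $\Omega$ is countable.

The family $\{W_{A_\sigma}\}_{\sigma\in\Omega}$ is locally finite. Indeed, suppose
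that $W_{A_\sigma}$ meets a given compact set $Q$. Then there are indices $i,j$
such that $W_i$ meets $Q$, $U_j$ meets $U_i$, and $\sigma$ lies in $U_j$. There are
finitely many choices for $i$. For each of them there are finitely many choices for
$j$, because $U_i$ is relatively compact and $U_j\subseteq W_j$. For each $j$
there are finitely many choices for $\sigma$.

Write $a_\sigma h(\sigma)=b_\sigma+b'_\sigma$, where $b_\sigma$ is a finite partial
sum and the remainders satisfy $\sum_\sigma\|b'_\sigma\|_1\leq\varepsilon/(k+2)$.
Each $b_\sigma$ is supported in $W_{A_\sigma}$, so $b=\sum_\sigma b_\sigma$ is a
locally finite chain. By Proposition~\ref{homotopy:prop},
$$
a_\sigma\sigma-\partial b_\sigma=\partial b'_\sigma+\sum_{i=0}^k(-1)^ia_\sigma h(d_i\sigma)\, .
$$
All the chains in this equation are supported in $W_{A_\sigma}$, so a given
singular simplex occurs in them for only finitely many $\sigma$. We may therefore
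sum over $\Omega$ and regroup, obtaining
$z-\partial b=\sum_\sigma\partial b'_\sigma+h(\partial z)$. The estimate follows,
since $\partial$ has norm at most $k+2$ on $(k+1)$-chains.
\end{proof}

Note that the operators $\rho$ and $D$ of (C) do not enlarge supports. Hence they
act on the locally finite chains of $X$ supported in $\bigcup\calU$, and the
identities $\partial\rho=\rho\partial$ and $\id-\rho=\partial D+D\partial$ still
hold there.

\subsection{Proof of the Vanishing Theorem for locally finite homology}
Take sets $W_j$ as in the definition of amenability at infinity. After replacing
finitely many of them by $X$, every $U_j$ is amenable in $W_j$, and the family
$\{W_j\}$ is still locally finite. If $z$ is a locally finite cycle representing
$\alpha$, then the small cycle $\rho z=z-\partial Dz$ also represents $\alpha$.
Lemma~\ref{truncation:lem} applied to $\rho z$ gives $\|\alpha\|_1\leq\varepsilon$
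for every $\varepsilon>0$. \qed

\subsection{Proof of the Finiteness Theorem}
Discard from $\calU$ the finitely many $U_j$ which are not amenable in $W_j$. As
these sets are relatively compact, the remaining ones still cover the complement
of some compact set $Q$. Let $z$ represent $\alpha$, and write $z=z_0+z_1$, where
$z_0$ collects the simplices meeting $Q$. Then $z_0$ and
$\partial z_1=-\partial z_0$ are finite, and $z_1$ is supported in $\bigcup\calU$.
The small chain $\rho z_1$ has finite boundary $\rho\partial z_1$. By
Lemma~\ref{truncation:lem} there is a locally finite chain $b$ with
$\|\rho z_1-\partial b\|_1<+\infty$. Hence
$$
z-\partial(Dz_1+b)=z_0+D\partial z_1+(\rho z_1-\partial b)
$$
is a representative of $\alpha$ of finite norm. \qed

\end{document}
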